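\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Higher Order Comparison of Measures]{Higher Order Comparison of Measures via Poincar\'e Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hellinger distance between the Gaussian convolutions of two arbitrary probability measures on $\R^n$ which satisfy a Poincar\'e inequality. Up to absolute constants and a remainder of optimal order, it is a weighted Euclidean distance between their cumulant tensors. Once the noise variance exceeds the Poincar\'e constant by a factor of order $\log n$, only the first $O(\log n)$ cumulants matter. No independence, convexity or bound on conditional distributions is assumed. Applications to the discrete cube, to testing and estimation, and to sums of independent random vectors are given.
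\end{abstract}
\maketitle

\section{Introduction}

Functional inequalities control the fluctuations of a function of many variables independently of the dimension. F. G\"otze and H. Sambale \cite{G-S} showed that they also control the remainder left after removing a linear term. Results of arbitrary order are due to R. Adamczak and P. Wolff \cite{A-W} and to S.\,G. Bobkov, F. G\"otze and H. Sambale \cite{B-G-S}. In these works the measure is fixed and the function is expanded. The aim of this article is to show that the same mechanism yields an expansion of the measure itself.

A probability measure $\mu$ on $\R^n$ is said to have \emph{Poincar\'e constant} $\sigma^2$ if
\begin{equation}\label{PI}
\Var_\mu(h)\le\sigma^2\int|\nabla h|^2d\mu
\end{equation}
for all locally Lipschitz $h$. We do not require $\sigma^2$ to be minimal. Such a measure has exponential tails; see \cite{B-G-L} for this and other standard facts about \eqref{PI}. Examples include Lipschitz images of Gaussian measures, Haar measure on $SO(N)$ and, with an absolute constant, isotropic log-concave measures \cite{B-K-L}. Write $\nabla^jh$ for the tensor of $j$-th derivatives and $\|\cdot\|_\HS$ for the Euclidean norm of a tensor. Iterating \eqref{PI}, as in \cite[Section 7]{G-S} for $j=2$, gives

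\begin{proposition}\label{iter}
Let $\mu$ have Poincar\'e constant $\sigma^2$, and let $h$ be a smooth function with $\int\nabla^lh\,d\mu=0$ for $0\le l<j$. Then
$$\int h^2d\mu\le\sigma^{2j}\int\|\nabla^jh\|_\HS^2\,d\mu .$$
\end{proposition}

Thus, under $\mu$, a smooth function is close to a polynomial. This suggests that a few moments should determine everything about $\mu$ that survives smoothing. Let $\gamma_s$ be the Gaussian measure with mean zero and covariance $s\,\mathrm{Id}$, and let
$$H(\nu,\nu'):=\Big(\int\big(\sqrt{d\nu}-\sqrt{d\nu'}\big)^2\Big)^{1/2}$$
be the Hellinger distance. The total variation distance lies between $H^2/2$ and $H$. We ask for the size of $H(\mu*\gamma_s,\mu'*\gamma_s)$.

Proposition \ref{iter} does not answer this question, since the polynomial depends on the measure and need not approximate $h$ under $\mu'$. Expanding both densities around a Gaussian one does not answer it either. To see this, let $\mu$ be the $n$-th power of a distribution with nonzero third cumulant. Then $\mu*\gamma_s$ is nearly singular to every Gaussian measure as long as $s\ll n^{1/3}$. For product measures one escapes by treating the coordinates separately. We show that \eqref{PI} can replace the product structure.

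To state the result, let $\kappa_j(\mu):=\nabla^jK(0)$, where $K(u):=\log\int e^{\langle u,x\rangle}\mu(dx)$, be the $j$-th cumulant tensor. Set
\begin{equation}\label{Delta}
\Delta_k:=\Big(\sum_{j=1}^k\frac{\|\kappa_j(\mu)-\kappa_j(\mu')\|_\HS^2}{j!\,s^j}\Big)^{1/2},\qquad
r_k:=\sqrt n\,\Big(\frac{450\,k\sigma^2}{s}\Big)^{(k+1)/2}.
\end{equation}

\begin{theorem}\label{main}
Let $\mu$ and $\mu'$ be probability measures on $\R^n$ with Poincar\'e constant $\sigma^2$. Then, for all integers $k\ge1$ and all $s\ge450\,k\sigma^2$,
$$\frac16\min\Big(\Delta_k,\frac14\Big)\le H(\mu*\gamma_s,\mu'*\gamma_s)\le6\Delta_k+r_k .$$
\end{theorem}

For $0<\delta<1$, $k=\lceil\log(n/\delta^2)\rceil$ and $s\ge1250\,k\sigma^2$, we have $r_k\le\delta$. Hence, for $s\ge C\sigma^2\log n$, the Hellinger distance is equivalent to $\min(\Delta_k,1)$ with $k=O(\log n)$, up to an error $n^{-10}$, say. In particular, $O(\log n)$ moments determine the smoothed measure. If $s=\sigma^2n^{a}$ with $a>0$, then $O(1/a)$ moments suffice. Here and below, $c$ and $C$ are positive absolute constants.

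The remainder $r_k$ is optimal up to the value of the constant $450$, and product measures attain it (Proposition \ref{sharp}). Moreover, noise of order at least $\sigma^2$ is indispensable: for $s=\sigma^2/40$, even $\sqrt n-1$ moments may fail to determine the smoothed measure (Proposition \ref{orth}).

The upper bound rests on a dimension-free statement about a single measure. It says that all conditional expectations given a noisy observation are close to polynomials of low degree.

\begin{theorem}\label{approx}
Let the law $\mu$ of $X$ have Poincar\'e constant $\sigma^2$, and let $Y=X+\sqrt s\,G$ with an independent standard Gaussian vector $G$. Then, for all $g\in L^2(\mu)$, $k\ge1$ and $s\ge6k\sigma^2$,
$$\min_{\deg P<k}\E\big(\E(g(X)\mid Y)-P(Y)\big)^2\le\Big(\frac{4k\sigma^2}{s}\Big)^k\Var_\mu(g).$$
\end{theorem}

We also obtain a version of the upper bound which does not involve cumulants. Let $\chi_m(\nu,\nu')$ be the supremum of $|\int Q\,d\nu-\int Q\,d\nu'|$ over all polynomials $Q$ of degree at most $m$ such that $\min(\int Q^2d\nu,\int Q^2d\nu')\le1$.

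\begin{theorem}\label{lowdeg}
Under the assumptions of Theorem \ref{main}, the measures $\nu=\mu*\gamma_s$ and $\nu'=\mu'*\gamma_s$ satisfy
$$H(\nu,\nu')\le\sqrt2\,\chi_{2k}(\nu,\nu')+r_k/2 .$$
\end{theorem}

The quantity $\chi_m$ is a symmetrized form of the low-degree likelihood ratio, whose smallness is commonly taken as evidence that no efficient test separates $\nu$ from $\nu'$ \cite{K-W-B}. In the setting of Theorem \ref{lowdeg}, it excludes all tests.

\subsubsection{Discussion of Related Inequalities}

Moment comparison bounds for Gaussian mixtures have been proved on the line \cite{W-Y}, for mixtures over group orbits \cite{B-NW-R} and for mixtures with a bounded number of atoms \cite{D-W-Y-Z}. Their constants are governed by the radius of the support. This corresponds to noise variances of order $|X|^2$, which is $n\sigma^2$ in typical examples of \eqref{PI}. For fixed measures and $s\to\infty$, the leading term of several distances was found by H.-B. Chen and J. Niles-Weed \cite{C-NW}. For two Gaussian measures, dimension-free two-sided bounds are given in \cite{D-M-R}. M. Fathi \cite{F} compared a measure satisfying \eqref{PI} with a Gaussian measure having the same first moments. For rigorous consequences of a small low-degree likelihood ratio with respect to product measures, see \cite{H}.

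The closest results are recent. K. Baliga \cite{Ba} shows that matching moments imply closeness in relative entropy, with rapid decay along the heat flow. He assumes that the log-densities have bounded Hessians and that the covariance of $X$ given $Y=y$ is bounded for \emph{all} $y$ and \emph{all} noise levels. Dimension-free polynomial approximation has been established by P. Bizeul and B. Klartag \cite{B-K} for strongly log-concave measures, and in \cite{C-G-M-V} for measures on the cube whose conditional distributions all satisfy a Poincar\'e inequality. These arguments control the conditional measures along a localization process, and they work for small noise as well. Such control does not follow from \eqref{PI}, and Proposition \ref{orth} shows that small noise is then a different matter. What is new here is that one inequality for each measure suffices, and that the distance is identified from both sides.

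Two of our tools have been used before. Proposition \ref{iter} was applied to suitably centered polynomials in \cite{K-S} and \cite{L-L}. The passage from approximate drifts to distances of measures by Girsanov's theorem is standard for diffusion models \cite{C}, and was combined with polynomial approximation in \cite{G-K-L} and \cite{Ba}.

\subsection{Difference Operators}

Discrete measures do not satisfy \eqref{PI} unless they are point masses. For them we use the difference operator of \cite{G-S} in its form for dependent variables \cite{G-S-S}. If $x^{i,y}$ denotes $x$ with its $i$-th coordinate replaced by $y$, put
$$\mathfrak d_ih(x):=\Big(\frac12\int\big(h(x)-h(x^{i,y})\big)^2\mu\big(dy\mid(x_j)_{j\ne i}\big)\Big)^{1/2}.$$
The corresponding Poincar\'e inequality reads
\begin{equation}\label{dPI}
\Var_\mu(h)\le\tau^2\int\sum_{i=1}^n(\mathfrak d_ih)^2d\mu .
\end{equation}
It expresses a spectral gap for the Glauber dynamics, and holds with $\tau=1$ for product measures.

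\begin{theorem}\label{discrete}
Let $\mu$ and $\mu'$ be probability measures on $[-1,1]^n$ satisfying \eqref{dPI} with $\tau\ge1$, and put $\sigma^2:=28\tau^2$. Then, for $k\ge1$ and $s\ge450\,k\sigma^2$,
$$\frac16\min\Big(\Delta_k,\frac14\Big)\le H(\mu*\gamma_{s+1},\mu'*\gamma_{s+1})\le6\Delta_k+r_k .$$
Assume in addition that both measures are supported on $\{\pm1\}^n$ and have the same marginals on all sets of at most $k$ coordinates. Let $\mu_\varrho,\mu'_\varrho$ arise by flipping each coordinate independently with probability $(1-\varrho)/2$, $0<\varrho\le1$. Then
$$H(\mu_\varrho,\mu'_\varrho)\le\sqrt n\,(Ck\tau^2\varrho^2)^{(k+1)/2}.$$
\end{theorem}

\subsection{Outline}

In Section 2 we show that Appell polynomials provide an almost orthogonal substitute for the Hoeffding decomposition. Theorem \ref{approx} is proved in Section 3. In Section 4 we compare $\Delta_m$ with the means of Appell polynomials under the second measure. Theorems \ref{main} and \ref{lowdeg} follow in Section 5. Section 6 discusses optimality, Section 7 treats difference operators, and Section 8 contains applications.

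In Sections 2--5 we rescale so that $s=1$. Thus $X$ has Poincar\'e constant $\eps^2=\sigma^2/s$, and $Y=X+G$ has law $\nu$. A prime indicates that $\mu$ is replaced by $\mu'$.

\section{Appell Polynomials}

On real polynomials we use the Fock inner product
$$\langle p,q\rangle_F:=p(\partial)q(0)=\sum_{j\ge0}\frac1{j!}\langle\nabla^jp(0),\nabla^jq(0)\rangle .$$
For tensors with polynomial entries, squared norms are summed over the entries. The homogeneous parts $q_j$ of $q$ are orthogonal, and
\begin{equation}\label{number}
\|\nabla^lq\|_F^2=\sum_jj(j-1)\cdots(j-l+1)\|q_j\|_F^2 .
\end{equation}

The Appell polynomial of $X$ associated with $q$ is $A_q:=e^{-K(\partial)}q$. It is the unique polynomial such that $\E A_q(X+z)=q(z)$ for all $z$. In particular, $\E\nabla^lA_q(X)=\nabla^lq(0)$. Let $W_q$ be the Appell polynomial of $Y$. Then $W_q*\gamma_1=A_q$, and $q\mapsto W_q$ is a degree-preserving bijection.

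Let $\phi\in L^2(\nu)$. Since $\phi(x+\cdot)\in L^2(\gamma_1)$ for $\mu$-almost every $x$, the function $\psi:=\phi*\gamma_1$ is smooth on $\R^n$. For two such functions, the Hermite expansion gives
\begin{equation}\label{hermite}
\E\big(\phi(Y)\tilde\phi(Y)\mid X\big)=\sum_{l\ge0}\frac1{l!}\langle\nabla^l\psi(X),\nabla^l\tilde\psi(X)\rangle .
\end{equation}
Set
$$\alpha_l(\phi)^2:=\frac1{l!}\|\E\nabla^l\psi(X)\|_\HS^2,\qquad\beta_l(\phi)^2:=\frac1{l!}\E\|\nabla^l\psi(X)\|_\HS^2 .$$
Then $\sum_l\beta_l^2=\|\phi\|_2^2$, where $\|\cdot\|_p$ is the norm of $L^p(\nu)$. Applying \eqref{PI} to the entries of $\nabla^l\psi$ yields
\begin{equation}\label{step}
\alpha_l^2\le\beta_l^2\le\alpha_l^2+\eps^2(l+1)\beta_{l+1}^2 .
\end{equation}

\begin{lemma}\label{riesz}
Let $m\eps^2\le1/8$. For all polynomials $q$ and $Q$ of degree at most $m$,
$$\|q\|_F^2\le\|W_q\|_2^2\le\frac{\|q\|_F^2}{1-m\eps^2}\qquad\text{and}\qquad\|Q\|_4\le2\cdot3^{m/2}\|Q\|_2 .$$
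The last inequality also holds for vector-valued $Q$.
\end{lemma}

\begin{proof}
For $\phi=W_q$ we have $\sum_l\alpha_l^2=\|q\|_F^2$, and $\beta_l=0$ for $l>m$. Summing \eqref{step} over $l$ proves the first claim.

For the second, let $\psi=Q*\gamma_1$ and $h:=\sum_{l\le m}\|\nabla^l\psi\|_\HS^2/l!$, so that $h(X)=\E(Q(Y)^2\mid X)$. By the Cauchy--Schwarz inequality,
$$|\nabla h|\le2\sum_{l<m}\frac1{l!}\|\nabla^l\psi\|_\HS\|\nabla^{l+1}\psi\|_\HS\le2\sqrt m\,h .$$
Thus \eqref{PI} gives $\Var_\mu(h)\le\frac12\E h^2$, that is, $\E h^2\le2\|Q\|_2^4$. Gaussian hypercontractivity, applied conditionally on $X$, gives $\E Q(Y)^4\le9^m\E h^2$. The vector-valued case follows from $\|\sum_iQ_i^2\|_2\le\sum_i\|Q_i\|_4^2$.
\end{proof}

\section{Approximating Conditional Expectations}

If $\alpha_j(\phi)=0$ for all $j<k$, then \eqref{step} shows that $\beta_0(\phi)$ is small. Orthogonality to polynomials is a different condition. However, it bounds each $\alpha_j$ by terms of lower order, and this is enough.

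\begin{lemma}\label{decay}
Let $\theta:=\eps\sqrt k\le1/\sqrt6$, and let $\phi\in L^2(\nu)$ be orthogonal to all polynomials of degree less than $k$. Then $\beta_0(\phi)\le(2\theta)^k\|\phi\|_2$.
\end{lemma}

\begin{proof}
Write $\alpha_l=\alpha_l(\phi)$ and $\beta_l=\beta_l(\phi)$. Fix $j<k$, and let $q$ be the homogeneous polynomial of degree $j$ with $\nabla^jq=\E\nabla^j\psi(X)$. We have $\beta_j(W_q)=\alpha_j$, and $\alpha_l(W_q)=0$ for $l<j$. Hence \eqref{step} gives $\beta_{j-r}(W_q)\le\theta^r\alpha_j$. By \eqref{hermite},
$$0=\E\,\phi(Y)W_q(Y)\ge\alpha_j^2-\sum_{r=1}^j\beta_{j-r}\,\theta^r\alpha_j .$$
Together with \eqref{step}, this shows
$$\beta_j\le\sum_{r=1}^j\theta^r\beta_{j-r}+\theta\beta_{j+1},\qquad0\le j<k .$$
We deduce $\beta_j\le2\theta\beta_{j+1}$ by induction on $j$. Indeed, if this holds for all smaller indices, then the sum is at most $\beta_j\sum_{r\ge1}(2\theta^2)^r\le\beta_j/2$. It follows that $\beta_0\le(2\theta)^k\beta_k\le(2\theta)^k\|\phi\|_2$.
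\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
We may assume $\E g(X)=0$. Let $P$ be the minimizing polynomial, and put $\phi(Y):=\E(g(X)\mid Y)-P(Y)$. Then Lemma \ref{decay} applies to $\phi$, and
$$\|\phi\|_2^2=\E\,\phi(Y)g(X)=\E\,\psi(X)g(X)\le(2\theta)^k\|\phi\|_2\Var_\mu(g)^{1/2}.\qedhere$$
\end{proof}

\section{Relating Cumulants and Appell Polynomials}

A symmetric tensor $\lambda$ of order $r+l$ defines, by contraction, a linear map $b\mapsto\lambda[b]$ from tensors of order $l$ to tensors of order $r$. Denote its operator norm by $\|\lambda\|_{r,l}$. For cumulants these norms are bounded independently of the dimension.

\begin{lemma}\label{flat}
For all $r,l\ge1$, we have $\|\kappa_{r+l}(\mu)\|_{r,l}\le\frac12(3\eps)^{r+l}\,r!\,l!$.
\end{lemma}

\begin{proof}
A polynomial in $(u,v)$ which is homogeneous of bidegree $(r,l)$ equals $B(u^{\otimes r},v^{\otimes l})$ for a unique bilinear form $B$ on symmetric tensors. We assign to it the operator norm of $B$. The form of a product is a restriction of the tensor product of the two forms, so this norm is submultiplicative. Consequently, the formal series $\sum B_{rl}$ for which $\sum(3\eps)^{-r-l}\|B_{rl}\|$ is finite form a Banach algebra with this sum as its norm.

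Consider
$$\Gamma(u,v):=e^{K(u+v)-K(u)-K(v)}=\E\,e^{\langle u,X\rangle-K(u)}e^{\langle v,X\rangle-K(v)} .$$
For a symmetric tensor $a$ of order $r$, put $p_a(x):=\langle a,x^{\otimes r}\rangle/r!$. The part of degree $r$ in $u$ of $e^{\langle u,x\rangle-K(u)}$ is $A_{p_a}(x)$ with $a=u^{\otimes r}$. Therefore $\Gamma=1+\sum_{r,l\ge1}\Gamma_{rl}$, where $\Gamma_{rl}(a,b)=\E A_{p_a}(X)A_{p_b}(X)$.

Proposition \ref{iter} gives $\E A_{p_a}(X)^2\le\eps^{2r}\|a\|_\HS^2$, and so $\|\Gamma_{rl}\|\le\eps^{r+l}$. Hence $\Gamma-1$ has norm at most $1/4$, and $\log\Gamma$ has norm at most $\log(4/3)\le1/2$. It remains to note that the part of bidegree $(r,l)$ of $\log\Gamma$ is $\langle\kappa_{r+l},u^{\otimes r}\otimes v^{\otimes l}\rangle/(r!\,l!)$.
\end{proof}

For the rest of this section, fix $m\ge1$ such that $\theta:=\eps\sqrt m\le1/15$. Then
\begin{equation}\label{geom}
\sum_{r,l\ge1}(3\theta)^{r+l}\le\frac1{16}.
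\end{equation}
Put $\lambda_j:=\kappa_j(\mu')-\kappa_j(\mu)$ for $j\le m$, and $\lambda_j:=0$ for $j>m$. By Lemma \ref{flat},
\begin{equation}\label{lam}
\|\lambda_{r+l}\|_{r,l}\le(3\eps)^{r+l}\,r!\,l!,\qquad r,l\ge1 .
\end{equation}
Define
$$f(u):=\sum_{j=1}^m\frac1{j!}\langle\lambda_j,u^{\otimes j}\rangle,\qquad w:=(e^f-1)_{\le m},$$
where the subscript means truncation at degree $m$. We have $\|f\|_F=\Delta_m$. The difference of the cumulants of $\nu'$ and $\nu$ is the same as for $\mu'$ and $\mu$. Thus, for $\deg q\le m$,
\begin{equation}\label{change}
W_q=W'_{q+w(\partial)q},\qquad\E'W_q(Y)-\E W_q(Y)=\langle w,q\rangle_F .
\end{equation}

The Fock norm is not submultiplicative, and without \eqref{lam} the following bound would fail for large $m$.

\begin{proposition}\label{expo}
If $\Delta_m\le1/4$, then $\|w-f\|_F\le\Delta_m/2$ and $\|w(\partial)f\|_F\le\Delta_m/2$.
\end{proposition}

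\begin{proof}
Multiplication by a polynomial $h$ is adjoint to $h(\partial)$. Applying Leibniz' formula to $h(\partial)(hw)$, one obtains the identity of Newman and Shapiro \cite{N-S},
$$\|hw\|_F^2=\sum_{r\ge0}\frac1{r!}\|(\nabla^rh)(\partial)w\|_F^2 .$$
We take $h=\partial_if$ and sum over $i$ to get
$$\|w\nabla f\|_F^2=\sum_{r=1}^m\frac1{(r-1)!}\Big\|\sum_{l\ge0}\frac1{l!}\lambda_{r+l}[\nabla^lw]\Big\|_F^2 .$$
Keeping only $l=0$, the right-hand side would be $\|\nabla f\|_F^2\|w\|_F^2$. For $l\ge1$, \eqref{lam} and \eqref{number} give
$$\frac{\|\lambda_{r+l}[\nabla^lw]\|_F}{\sqrt{(r-1)!}\;l!}\le(3\eps)^{r+l}\sqrt{r\cdot r!}\;m^{(l-1)/2}\|\nabla w\|_F\le(3\theta)^{r+l}\|\nabla w\|_F .$$
Now $\nabla(w-f)=(w\nabla f)_{\le m-1}$. By the triangle inequality and \eqref{geom},
\begin{equation}\label{grad}
\|\nabla(w-f)\|_F\le\|\nabla f\|_F\|w\|_F+\tfrac1{16}\|\nabla w\|_F .
\end{equation}

For $0<t\le1$ write $q^t(u):=q(tu)$. Since \eqref{lam} persists under this dilation, \eqref{grad} holds for $f^t$ and $w^t$. Moreover, $\|w^t\|_F\le\|w\|_F$, and \eqref{number} gives
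$$\int_0^1\|\nabla q^t\|_F^2\,\frac{2\,dt}t=\|q\|_F^2\qquad\text{if }q(0)=0 .$$
Taking norms in $L^2(2\,dt/t)$, we arrive at
$$\|w-f\|_F\le\big(\Delta_m+\tfrac1{16}\big)\|w\|_F\le\tfrac13\|w\|_F .$$
Hence $\|w\|_F\le\frac32\Delta_m$, and the first claim follows.

The constant term of $w(\partial)f$ is $\langle w,f\rangle_F$. For $1\le r\le m$, its $r$-th derivative at $0$ is $\sum_{l\ge1}\lambda_{r+l}[\nabla^lw(0)]/l!$. By \eqref{lam}, the part of degree $r$ therefore has Fock norm at most
$$\sum_{l=1}^m(3\eps)^{r+l}\sqrt{r!\,l!}\,\|w\|_F\le\sum_{l\ge1}(3\theta)^{r+l}\|w\|_F .$$
Summing over $r$ gives $\|w(\partial)f\|_F\le(\Delta_m+\frac1{16})\|w\|_F\le\Delta_m/2$.
\end{proof}

\begin{proposition}\label{test}
Let $m\eps^2\le1/225$ and $\Delta_m\le1/4$. Then $\chi_m(\nu,\nu')\le\frac32\Delta_m$, and the polynomial $T:=W_f$ satisfies
$$\E T=0,\qquad\E'T\ge\tfrac12\Delta_m^2,\qquad\|T\|_2\le1.1\,\Delta_m,\qquad\|T\|_2'\le1.6\,\Delta_m .$$
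\end{proposition}

\begin{proof}
By \eqref{change}, Proposition \ref{expo} and Lemma \ref{riesz},
$$|\E'W_q-\E W_q|\le\|w\|_F\|q\|_F\le\tfrac32\Delta_m\|W_q\|_2$$
whenever $\deg q\le m$. The same holds with $\mu$ and $\mu'$ exchanged, which bounds $\chi_m$. Next, $\E T=f(0)=0$ and $\E'T=\langle w,f\rangle_F\ge\Delta_m^2/2$. The two norm bounds follow from Lemma \ref{riesz}, because $T=W'_{f+w(\partial)f}$ and $\|f+w(\partial)f\|_F\le\frac32\Delta_m$.
\end{proof}

\section{Hellinger Inequalities}

We realize $\nu$ and $\nu'$ as terminal distributions of two diffusions. By Theorem \ref{approx} each drift is close to a polynomial, though only under its own measure. The main step is to compare these two polynomials.

\begin{proof}[Proof of Theorem \ref{lowdeg}]
Since $H\le\sqrt2$, we may assume $\chi:=\chi_{2k}(\nu,\nu')\le1$. Let $B$ be a Brownian motion independent of $X$, and put $Z_t:=tX+B_t$ for $0\le t\le1$. Then $Z_1$ has law $\nu$. Let $a_t(z):=\E(X\mid Z_t=z)$. The conditional law of $X$ given $(Z_u)_{u\le t}$ depends only on $Z_t$. Hence, by the innovation theorem \cite[Chapter 7]{L-S},
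\begin{equation}\label{sde}
dZ_t=a_t(Z_t)\,dt+d\tilde B_t
\end{equation}
with a Brownian motion $\tilde B$ in the filtration of $Z$. Below, functions carrying an index $t$ are evaluated at $Z_t$, and their norms refer to the law of $Z_t$.

Let $P_t$ be the orthogonal projection of $a_t$ onto the vector-valued polynomials of degree less than $k$. Its coefficients are continuous in $t>0$. Note that $Z_t/\sqrt t$ has the law of $\sqrt tX+G$, and that $\sqrt tX$ has Poincar\'e constant $\eps^2$. Theorem \ref{approx}, applied to the coordinates of $X$, gives
\begin{equation}\label{R}
\|a_t-P_t\|_2\le R,\qquad\|a'_t-P'_t\|'_2\le R,\qquad R:=\sqrt n\,\eps\,(2\eps\sqrt k)^k .
\end{equation}
Put $D_t:=P'_t-P_t$.

Let $L$ be the polynomial of degree at most $2k$ such that $\int Q\,d\nu'=\int LQ\,d\nu$ for all $Q$ of degree at most $2k$. Then $\|L-1\|_2\le\chi$. Set $L_t(z):=\E(L(Z_1)\mid Z_t=z)$. This is the conditional mean of a polynomial in $(z,X)$. It is smooth, and its gradient is a sum of conditional means and conditional covariances of such polynomials. Thus $L_t$ and $\nabla L_t$ have moments of all orders. By \eqref{sde} and It\^o's formula, the martingale $L_t(Z_t)$ has differential $\langle\nabla L_t,d\tilde B_t\rangle$, so that
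\begin{equation}\label{energy}
\int_0^1\|\nabla L_t\|_2^2\,dt\le\chi^2 .
\end{equation}
Under both measures, the law of $Z_t$ given $Z_1$ is Gaussian with mean $tZ_1$ and covariance $t(1-t)\mathrm{Id}$. This kernel does not increase the degree of a polynomial. Therefore
\begin{equation}\label{transfer}
\E'F(Z_t)=\E\,L_tF(Z_t)\qquad\text{whenever }\deg F\le2k .
\end{equation}

Gaussian integration by parts shows that, under both measures,
$$\E\langle X,V(Z_t)\rangle=\E\big(t^{-1}\langle Z_t,V(Z_t)\rangle-\operatorname{div}V(Z_t)\big)$$
for smooth vector fields $V$ which are square integrable together with their derivatives. We use this under $\mu'$ with $V=D_t$, then \eqref{transfer}, and then the same formula under $\mu$ with $V=L_tD_t$. This gives
\begin{align*}
\E'|D_t|^2&=\E'\langle X-P_t,D_t\rangle\\
&=\E\,L_t\big(t^{-1}\langle Z_t,D_t\rangle-\operatorname{div}D_t-\langle P_t,D_t\rangle\big)\\
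&=\E\langle\nabla L_t,D_t\rangle+\E\,L_t\langle a_t-P_t,D_t\rangle .
\end{align*}
By Lemma \ref{riesz}, $\|L_t\|_4\le\|L\|_4\le4\cdot3^k$ and $\|D_t\|_4\le2\cdot3^{k/2}\|D_t\|_2$. H\"older's inequality and \eqref{R} now yield
$$(\|D_t\|_2')^2\le\big(\|\nabla L_t\|_2+8\cdot6^kR\big)\|D_t\|_2 .$$
The same holds with the roles of $\mu$ and $\mu'$ exchanged. Let $L'_t$ be the corresponding function. Using the inequality whose left-hand side is larger, we obtain
$$\max(\|D_t\|_2,\|D_t\|'_2)\le\|\nabla L_t\|_2+\|\nabla L'_t\|'_2+8\cdot6^kR .$$
In view of \eqref{energy},
\begin{equation}\label{D}
\Big(\int_0^1\E'|D_t|^2dt\Big)^{1/2}\le2\chi+8\cdot6^kR .
\end{equation}

Finally, let $\pi_M$ be the law at time $1$ of the diffusion started at $0$ with the bounded drift $b_t:=P_t1_{\{|P_t|\le M\}}$. The squared Hellinger distance is at most the relative entropy. So Girsanov's theorem and \eqref{sde} give
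$$H^2(\nu,\pi_M)\le\frac12\int_0^1\E|a_t-b_t|^2dt,\qquad H^2(\nu',\pi_M)\le\frac12\int_0^1\E'|a'_t-b_t|^2dt .$$
We apply the triangle inequality and let $M\to\infty$. By dominated convergence, \eqref{R} and \eqref{D},
$$H(\nu,\nu')\le\frac{2R+2\chi+8\cdot6^kR}{\sqrt2}\le\sqrt2\,\chi+6^{k+1}R .$$
Since $6^{k+1}R\le\frac12\sqrt n\,(144\,k\eps^2)^{(k+1)/2}\le r_k/2$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We start with the lower bound, for which we only need $s\ge225\,k\sigma^2$. If $\Delta_k\le1/4$, take $T$ from Proposition \ref{test} with $m=k$. Then
$$\frac12\Delta_k^2\le\int T\,\big(\sqrt{d\nu'}+\sqrt{d\nu}\big)\big(\sqrt{d\nu'}-\sqrt{d\nu}\big)\le3\Delta_k\,H(\nu,\nu') .$$
If $\Delta_k>1/4$, we increase $s$ until $\Delta_k=1/4$. This does not increase the Hellinger distance, and the previous case applies.

For the upper bound take $m=2k$, so that $\theta=\eps\sqrt{2k}\le1/15$. We claim that
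$$H(\nu,\nu')\le6\Delta_{2k}+r_k/2 .$$
For $\Delta_{2k}\le1/4$ this follows from Theorem \ref{lowdeg} and Proposition \ref{test}, and otherwise from $H\le\sqrt2$. For $2\le j\le2k$, \eqref{lam} gives
$$\|\lambda_j\|_\HS\le\sqrt n\,\|\lambda_j\|_{j-1,1}\le\sqrt n\,(3\eps)^j(j-1)!,$$
and hence
\begin{equation}\label{tail}
\|\lambda_j\|_\HS/\sqrt{j!}\le\sqrt n\,(3\theta)^j .
\end{equation}
As $3\theta\le1/5$ and $(3\theta)^2=18k\eps^2$, we conclude that
$$\Delta_{2k}\le\Delta_k+\tfrac54\sqrt n\,(3\theta)^{k+1}=\Delta_k+\tfrac54\,5^{-k-1}r_k\le\Delta_k+r_k/20 .\qedhere$$
\end{proof}

\section{Evaluating the Remainder and the Noise Level}

We first show that $r_k$ has the right order in all parameters.

\begin{proposition}\label{sharp}
For all $n,k\ge1$ and $\sigma>0$, there are product measures $\mu,\mu'$ on $\R^n$ with Poincar\'e constant $\sigma^2$ and equal moments up to order $k$ such that, for all $s\ge450\,k\sigma^2$,
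$$H(\mu*\gamma_s,\mu'*\gamma_s)\ge\frac1{24}\min\Big(1,\sqrt n\,\Big(\frac{ck\sigma^2}s\Big)^{(k+1)/2}\Big).$$
\end{proposition}

\begin{proof}
By scaling we may take $\sigma^2=12$. Let $c_k:=(2e)^{-k-2}$ and
$$v:=c_k\sum_{j=0}^{k+1}(-1)^j\binom{k+1}j1_{[j,j+1)} .$$
Integration against $v$ is an averaged finite difference of order $k+1$. Thus $\int x^jv\,dx=0$ for $j\le k$, and $|\int x^{k+1}v\,dx|=c_k(k+1)!$. Moreover, $|v(x)|\le e^{-x}/2$ on $[0,\infty)$. The exponential law has Poincar\'e constant $4$, so its bounded perturbations $(e^{-x}\pm v)\,dx$ have Poincar\'e constant $12$. For their $n$-th powers,
$$\Delta_{k+1}^2=4nc_k^2\,(k+1)!\,s^{-k-1}.$$
Since $s\ge225(k+1)\sigma^2$, the lower bound proved in Section 5 applies with $k+1$ in place of $k$.
\end{proof}

The next example concerns small noise. The measures in it even satisfy a logarithmic Sobolev inequality with an absolute constant.

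\begin{proposition}\label{orth}
For $N\ge4$ and $n=N^2$, there are measures $\mu,\mu'$ on $\R^n$ with Poincar\'e constant $8$ and equal moments up to order $\sqrt n-1$ such that $H(\mu*\gamma_{1/5},\mu'*\gamma_{1/5})\to\sqrt2$ as $N\to\infty$.
\end{proposition}

\begin{proof}
Let $\mu$ and $\mu'$ be the laws of $\sqrt N\,O$, where $O$ is uniformly distributed on the orthogonal matrices of determinant $1$ and $-1$, respectively. In the Hilbert--Schmidt metric, $SO(N)$ has Ricci curvature $(N-2)/4$, cf. \cite{M}. By the Bakry--\'Emery criterion, both measures have Poincar\'e constant $4N/(N-2)\le8$.

A monomial of degree less than $N$ does not involve some row. Changing the sign of that row maps $\mu$ to $\mu'$, so the moments agree. On the other hand, an $N\times N$ standard Gaussian matrix $G$ has operator norm less than $\sqrt{5N}$ with probability tending to one. On this event, $\det(\sqrt N\,O+G/\sqrt5)$ has the sign of $\det O$.
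\end{proof}

Our results do not determine how many moments are needed in the intermediate range $C\le s/\sigma^2\le c\log n$.

\section{Difference Operators: Proofs}

\begin{proof}[Proof of Theorem \ref{discrete}]
We show that $\mu*\gamma_1$ has Poincar\'e constant $28\tau^2$. By truncation it suffices to consider bounded locally Lipschitz functions $\phi$. Let $\psi=\phi*\gamma_1$, and fix $x,y\in[-1,1]^n$. The random variables
$$\ell_i:=\exp\big((y_i-x_i)G_i-(y_i-x_i)^2/2\big)-1$$
are independent and centered, and $\E\ell_i^2\le e^4-1\le54$. Since $\psi(x^{i,y_i})-\psi(x)=\E\,\phi(x+G)\ell_i$, Bessel's inequality gives
$$\sum_{i=1}^n\big(\psi(x^{i,y_i})-\psi(x)\big)^2\le54\Var\phi(x+G).$$
Integrating in $y$, we get $\sum_i(\mathfrak d_i\psi(x))^2\le27\Var\phi(x+G)$. By \eqref{dPI} and the Gaussian Poincar\'e inequality,
$$\Var\phi(X+G)=\Var_\mu(\psi)+\E\Var(\phi(X+G)\mid X)\le(27\tau^2+1)\,\E|\nabla\phi(X+G)|^2 .$$
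Convolution with $\gamma_1$ does not change differences of cumulants. The first claim thus follows from Theorem \ref{main}.

On the cube, equality of the marginals implies $\Delta_k=0$. For large $C$ the second claim is trivial unless $k\tau^2\varrho^2$ is small, which we assume. Define $s$ by $\varrho=\mathbb P(|G_1|\le(s+1)^{-1/2})$. Then $s\ge c/\varrho^2\ge450\,k\sigma^2$. Taking signs of the coordinates maps $\mu*\gamma_{s+1}$ to $\mu_\varrho$, and likewise for $\mu'$. Hence $H(\mu_\varrho,\mu'_\varrho)\le r_k$.
\end{proof}

\section{Applications}

\subsection{Testing and Estimation}

The proof of the lower bound provides an explicit polynomial test. The upper bound shows that it needs no more samples than the likelihood ratio test, up to an absolute factor.

\begin{example}
In the setting of Theorem \ref{main}, assume $r_k\le\Delta_k\le1/4$. Consider testing $\mu*\gamma_s$ against $\mu'*\gamma_s$ from $N$ independent observations. For every test, the sum of the two error probabilities is at least $1-7\sqrt N\Delta_k$. A test based on the empirical mean of one polynomial of degree at most $k$ has both error probabilities at most $48/(N\Delta_k^2)$.
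\end{example}

Indeed, $H\le7\Delta_k$, and $H^2$ is subadditive under products. For the second statement, compare the empirical mean of the polynomial $T$ from Proposition \ref{test} with $\Delta_k^2/4$, and use Chebyshev's inequality.

Theorem \ref{main} also shows that the class of all smoothed measures with a spectral gap is small.

\begin{proposition}
Let $\mathcal M$ be the set of measures $\mu*\gamma_s$, where $\mu$ is centered and has Poincar\'e constant $\sigma^2$. Let $s\ge450\,k\sigma^2$ and $r_k\le\delta\le1$. Then $\mathcal M$ can be covered by $(3\sqrt n/\delta)^{(n+1)^k}$ Hellinger balls of radius $7\delta$. Consequently, an unknown element of $\mathcal M$ can be estimated with expected total variation error at most $C\delta$ from $\lceil(n+1)^k\delta^{-2}\log(3n/\delta)\rceil$ observations.
\end{proposition}

\begin{proof}
By \eqref{Delta}, $\Delta_k$ is a Euclidean distance in a space of dimension at most $(n+1)^k$. By \eqref{tail}, applied with the point mass at $0$ as second measure, the image of $\mathcal M$ lies in a ball of radius $\sqrt n$. A volume comparison bounds the size of a maximal $\delta$-separated subset, and Theorem \ref{main} turns it into the required covering. The second claim follows from the minimum distance estimate \cite[Chapter 7]{D-L}. Given $N$ observations and a $7\delta$-net of size $M$ in total variation, it has expected error at most $21\delta+C\sqrt{\log(2M)/N}$.
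\end{proof}

For fixed $\delta$, the sample size is $n^{O(\log n)}$ if $s\ge C\sigma^2\log n$, and polynomial in $n$ if $s\ge\sigma^2n^a$ for a fixed $a>0$.

\subsection{Sums of Independent Random Vectors}

Let $\mu$ and $\mu'$ be centered and have Poincar\'e constant $\sigma^2$. Denote by $\mu_N$ the law of $N^{-1/2}(X_1+\ldots+X_N)$ for independent $X_i$ with law $\mu$. Both $\mu_N$ and the centered Gaussian measure $\gamma_\mu$ with the covariance of $\mu$ have Poincar\'e constant $\sigma^2$. Hence Theorem \ref{main} gives two-sided bounds for $H(\mu_N*\gamma_s,\gamma_\mu*\gamma_s)$, with
$$\Delta_k^2=\sum_{j=3}^k\frac{\|\kappa_j(\mu)\|_\HS^2}{j!\,s^jN^{j-2}} .$$
For sums, the upper bound can also be used with arbitrarily small noise.

\begin{proposition}
Assume that $\mu$ and $\mu'$ have equal moments up to order $k$. Then, for all $s>0$ and $N\ge450\,k\sigma^2/s$,
$$H(\mu_N*\gamma_s,\mu'_N*\gamma_s)\le N\sqrt n\,\Big(\frac{450\,k\sigma^2}{Ns}\Big)^{(k+1)/2}.$$
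\end{proposition}

\begin{proof}
Replace the summands one at a time. Convolution does not increase $H$, and a single normalized summand has Poincar\'e constant $\sigma^2/N$. Each of the $N$ steps is therefore bounded by Theorem \ref{main} with $\Delta_k=0$.
\end{proof}

For fixed $s$, $\sigma$ and $k\ge2$, the two sums become indistinguishable when $N\gg n^{1/(k-1)}$. If $k$ is of order $\log n$, then $O(\log n)$ summands suffice. In contrast, a Gaussian approximation in general requires $N\gg n$, as product measures with nonzero third cumulant show.

\end{document}
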